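\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\title{Secure Summation with Groupwise Keys:\\
A Short Proof and an Explicit Code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In secure summation, a server computes the sum of the inputs of $K$ users and learns nothing more, even with the help of up to $T$ of them. Zhao and Sun found the capacity region when each group of $G$ users shares an independent key: for $2\le G\le K-T$, one symbol of the sum costs one transmitted symbol per user and $(K-T-1)/\binom{K-T}{G}$ key symbols per group. Their proof combines entropy inequalities with a random code. We give a short, self-contained proof for all $K$, $T$ and $G$ and every finite field. The converse counts key values, as in Shannon's bound for the one-time pad. The code is a single formula built from two families of Vandermonde vectors, and it is secure because every change of the honest inputs that preserves their sum can be written as a change of the honest keys. Such an explicit code was known for $G=2$. The same two lemmas that drive this proof also give, in a few lines each, the capacity region for arbitrarily correlated keys and the hypergraph condition for feasibility.
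\end{abstract}

\newpage
\allowdisplaybreaks
\section{Introduction}
Federated learning requires a server to add up the updates of many users without seeing any individual update \cite{Bonawitz}. Zhao and Sun \cite{ZS} isolated the information theoretic core of this task and called it secure summation. Each of $K$ users has an input and a key, and sends one message to the server. The server has to recover the sum of the inputs. It must learn nothing further, even if up to $T$ users hand over their inputs and keys.

Three results are proved in \cite{ZS}. The first is the folklore capacity region for arbitrarily correlated keys (Theorem \ref{thm:coded}). The second, which is the main one, is the capacity region when every group of $G$ users shares an independent key (Theorem \ref{thm:groupwise}). The third decides feasibility for arbitrary key groups and colluding sets (Theorem \ref{thm:feasible}). We reprove all three.

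The proof of Theorem \ref{thm:groupwise} in \cite{ZS} derives the converse from three entropy lemmas. For achievability, it shows that security is equivalent to a rank condition, builds a separate scheme for each colluding set by symmetrizing over all permutations of the users, and then applies the Schwartz--Zippel lemma to obtain one scheme that works for all colluding sets. A short code is left there as an open problem. Random matrices are also used in the decentralized variant \cite{Li}. The closest subsequent work is by Yi, Zhu, Wan and Tang \cite{Yi}. For a model in which the users distribute the keys themselves, they construct an explicit Vandermonde scheme with input length $K-T$ over any field with at least $K$ elements. It can be run with pairwise keys, and so gives achievability for $G=2$. We know of no earlier explicit optimal scheme for general $G$.

Our proof is organized around one set: the changes of the non-colluding inputs that leave the sum unchanged. In a secure scheme, each such change can be imitated by a different change of the keys that the colluders do not hold. Counting these changes gives the converse (Lemma \ref{lem:count}). For a linear scheme, exhibiting them proves security (Lemma \ref{lem:shift}). Our code gives each group one key symbol for each \emph{ordered pair} of its members. The optimal rate is then the identity
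\begin{equation}
\frac{G(G-1)}{(K-T)\binom{K-T-2}{G-2}}=\frac{K-T-1}{\binom{K-T}{G}}, \label{eq:identity}
\end{equation}
and the required change of keys is found by expanding in two Vandermonde bases. No entropy inequality, rank criterion, symmetrization or random choice is needed.

Several ingredients come from earlier work. For $G=2$ our code has the parameters of the scheme in \cite{Yi}, and we regard it as a form of that scheme. Sun \cite{Sun} also mixes additive sharings of zero through an MDS matrix, in an interactive model. Masks that cancel in pairs, and their link to graph connectivity, go back to Chaum \cite{Chaum}. Using a code to extract secret symbols from partly exposed ones is due to Chor et al.\ \cite{Chor}; the Vandermonde form appears in \cite{DN}. Mukherjee, Chatterjee and Sethi \cite{MCS} divide each groupwise key among the members of the group for secret key generation without collusion, and meet the same binomial coefficient as on the left of (\ref{eq:identity}). The counting argument adapts Shannon's \cite{Shannon}, and the splicing in Section \ref{sec:feasconv} is a cut-and-paste argument of the kind used in private computation \cite{Kushilevitz}. What we add is the code for every $G$ and the short route to the three theorems.

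\bigskip
{\em Notation: We write $[K]=\{1,\dots,K\}$, and $\cT^c=[K]\backslash\cT$ for $\cT\subset[K]$. For a tuple $u=(u_k)_{k\in[K]}$ we write $u_\cT=(u_k)_{k\in\cT}$ and $u_+=\sum_{k\in[K]}u_k$. We set $\binom{n}{G}=0$ when $G>n$.}

\section{Problem Statement}
The model is that of \cite{ZS}. There are $K\ge2$ users. Their inputs $W=(W_k)_{k\in[K]}$ are independent and uniform over $\F_q^L$, where $L\ge1$. Their keys $Z=(Z_k)_{k\in[K]}$ are independent of $W$. Each $Z_k$ consists of $L_Z$ symbols of $\F_q$, and $Z$ is a function of a source key of $L_{Z_\Sigma}$ symbols. User $k$ sends $X_k=x_k(W_k,Z_k)\in\F_q^{L_X}$, where $x_k$ is an arbitrary function. We abbreviate the tuple of messages as $X=x(W,Z)$. The requirements are
\begin{align}
\mbox{[Correctness]}\quad & H(W_+\mid X)=0, \label{corr}\\
\mbox{[Security]}\quad & I(W;X\mid W_+,W_\cT,Z_\cT)=0 \label{sec}
\end{align}
for every colluding set $\cT\subset[K]$ with $|\cT|\le T$, where $0\le T\le K-2$.

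The rates of a scheme are $R=L_X/L$, $R_Z=L_Z/L$ and $R_{Z_\Sigma}=L_{Z_\Sigma}/L$. A tuple is achievable if some correct and secure scheme has rates at most those of the tuple. The capacity region $\cR^*$ is the closure of the set of achievable tuples $(R,R_Z,R_{Z_\Sigma})$.

\subsection{Symmetric Groupwise Keys}
Fix $G\in[K]$. Each set $\cG\subset[K]$ of size $G$, called a group, has a key $S_\cG$. These keys are independent and uniform over $\F_q^{L_S}$, and $Z_k=(S_\cG)_{\cG\ni k}$. With $R_S=L_S/L$, the closure of the set of achievable pairs $(R,R_S)$ is denoted by $\cR_g^*$.

\subsection{General Groupwise Keys and Colluding Users}
Here the groups form an arbitrary family $\overline{\cG}$ of nonempty subsets of $[K]$, and (\ref{sec}) is required for all $\cT$ in an arbitrary family $\overline{\cT}$. The corresponding region is $\cR_{gc}^*$. Let $\Gamma_\cT$ be the hypergraph with node set $\cT^c$ whose edges are the groups contained in $\cT^c$. It is {\em connected} if, whenever $\cT^c$ is split into two nonempty parts, some edge meets both parts.

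\section{Results}
The three statements below are Theorems 1--3 of \cite{ZS}, with one boundary case corrected.

\subsection{Secure Summation: Capacity Region}
\begin{theorem}\label{thm:coded}
For $K\ge2$ and $0\le T\le K-2$,
\[
\cR^*=\{(R,R_Z,R_{Z_\Sigma}): R\ge1,\ R_Z\ge1,\ R_{Z_\Sigma}\ge K-1\}.
\]
\end{theorem}
There are $q^{(K-1)L}$ input tuples with sum zero, and each of them needs its own key value to explain it away. Section \ref{pf:coded} makes this precise.

\subsection{Secure Summation with Symmetric Groupwise Keys: Capacity Region}
\begin{theorem}\label{thm:groupwise}
Let $K\ge2$ and $0\le T\le K-2$. If $2\le G\le K-T$, then
\[
\cR_g^*=\left\{(R,R_S): R\ge1,\ R_S\ge\frac{K-T-1}{\binom{K-T}{G}}\right\}.
\]
If $G>K-T$ or $G=1$, then $\cR_g^*=\emptyset$.
\end{theorem}
The arXiv statement in \cite{ZS} includes $G=1$ in the feasible range. That case has to be excluded, as Theorem \ref{thm:feasible} shows: keys that are not shared cannot cancel. The proof of Theorem \ref{thm:groupwise} is in Section \ref{pf:groupwise}. As in \cite{ZS}, the corner point is attained exactly, at a finite input length, for every $q$.

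\subsection{Secure Summation with General Groupwise Keys and Colluding Users: Feasibility Condition}
\begin{theorem}\label{thm:feasible}
$\cR_{gc}^*\ne\emptyset$ if and only if $\Gamma_\cT$ is connected for every $\cT\in\overline{\cT}$.
\end{theorem}
A key can move an amount from one member of its group to another without the server noticing. Connectivity says that any amount can be moved between any two non-colluding users. The proof is in Section \ref{pf:feasible}.

\section{Proof of Theorem \ref{thm:coded}}\label{pf:coded}
We first restate the two requirements without entropies. A {\em realization} is a value $z$ of $Z$ with positive probability. Every pair $(w,z)$ of an input tuple and a realization has positive probability, so (\ref{corr}) says that for all inputs $w,w'$ and realizations $z,z'$,
\begin{equation}
x(w,z)=x(w',z')\ \Longrightarrow\ w_+=w'_+. \label{corr2}
\end{equation}
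Next, define
\[
\cD_\cT=\{d\in(\F_q^L)^K:\ d_+=0,\ d_\cT=0\}.
\]
For $\cT\ne[K]$, this space has $q^{(K-|\cT|-1)L}$ elements. Since $Z_\cT$ is independent of $W$, the chain rule turns (\ref{sec}) into $I(W;X,Z_\cT\mid W_+,W_\cT)=0$. In words, the law of $(X,Z_\cT)$ given $W=w$ depends only on $w_+$ and $w_\cT$. So security against $\cT$ means exactly that for all $w$ and all $d\in\cD_\cT$,
\begin{equation}
\big(x(w+d,Z),Z_\cT\big)\ \mbox{ and }\ \big(x(w,Z),Z_\cT\big)\ \mbox{ have the same law}. \label{sec2}
\end{equation}

\subsection{Converse}
The following lemma yields every converse in this paper.

\begin{lemma}\label{lem:count}
Consider a correct scheme that is secure against $\cT$, and fix a realization $z$.
\begin{enumerate}
\item[(a)] Each encoder $x_k(\cdot,z_k)$ is injective.
\item[(b)] There are distinct realizations $z^d$, one for each $d\in\cD_\cT$, with
\[
z^d_\cT=z_\cT\quad\mbox{and}\quad x(0,z^d)=x(d,z).
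\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Changing $w_k$ alone changes the sum. By (\ref{corr2}) some message changes, and it can only be that of User $k$.

(b) The value $(x(d,z),z_\cT)$ has positive probability when the input is $d$. By (\ref{sec2}) it has positive probability when the input is $0$, which gives $z^d$. If $z^d=z^{d'}$, then $x(d,z)=x(d',z)$, and $d=d'$ by (a).
\end{proof}

Apply the lemma with $\cT=\emptyset$. Part (a) gives $R\ge1$. By (b), the source key takes at least $q^{(K-1)L}$ values, so $R_{Z_\Sigma}\ge K-1$. Finally, as $K\ge2$, the entry $d_1$ takes all $q^L$ values on $\cD_\emptyset$. By (a), $x_1(0,z_1^d)=x_1(d_1,z_1)$ takes $q^L$ values, so $z_1^d$ takes at least that many. Hence $R_Z\ge1$.

\subsection{Achievability}
All our schemes are {\em linear}, in the following sense. The source key $S$ is uniform over a finite vector space, each $Z_k$ is a linear function of $S$, and
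\[
X=W+N(S),
\]
where the mask $N_k(S)$ of User $k$ is a linear function of $Z_k$, and $\sum_kN_k(S)=0$. Such a scheme has $R=1$, and it is correct because $X_+=W_+$. Call a value $s$ of $S$ {\em hidden from $\cT$} if it gives the zero key to every user in $\cT$.

\begin{lemma}\label{lem:shift}
A linear scheme is secure against $\cT$ if every $d\in\cD_\cT$ equals $N(s)$ for some $s$ hidden from $\cT$.
\end{lemma}

\begin{proof}
We have $w+d+N(S)=w+N(S+s)$. The variable $S+s$ has the same law as $S$ and gives the same keys to $\cT$. This is (\ref{sec2}).
\end{proof}

For Theorem \ref{thm:coded}, use the folklore scheme: $L=1$, $S$ is uniform over $\cD_\emptyset\cong\F_q^{K-1}$, and $Z_k=N_k(S)=S_k$. The rates are $(1,1,K-1)$, and Lemma \ref{lem:shift} applies with $s=d$. \hfill$\square$

\section{Proof of Theorem \ref{thm:groupwise}}\label{pf:groupwise}
Throughout this section, $n=K-T\ge2$.

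\subsection{Converse}
Lemma \ref{lem:count}(a) gives $R\ge1$. Now take $|\cT|=T$. Two realizations that agree on $\cT$ can differ only in the keys of the $\binom nG$ groups inside $\cT^c$. By Lemma \ref{lem:count}(b),
\[
q^{\binom nG L_S}\ \ge\ |\cD_\cT|\ =\ q^{(n-1)L}.
\]
For $G\le n$ this is the bound on $R_S$. For $G>n$ the left side is $1$, so no scheme exists. For $G=1$ the hypergraph $\Gamma_\emptyset$ is disconnected, and Section \ref{sec:feasconv} shows that no scheme exists.

\subsection{Achievability}
We illustrate the two ideas of the code separately. The general proof does not depend on the examples.

\subsubsection{Example: $K=5$, $T=2$, $G=2$}
Let $q=5$, $L=3$, and give User $j$ the column vector $a_j=(1,j,j^2)^\top$. The key of $\{i,j\}$ consists of two symbols, $P_{ij}$ and $P_{ji}$, so $R_S=2/3$. For each ordered pair $(i,j)$, User $i$ adds $a_jP_{ij}$ to its input and User $j$ subtracts the same vector. If $\cT=\{4,5\}$, the parts of the masks that the colluders do not know are
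\[
\begin{array}{lccccc}
\mbox{User 1:} & -a_1(P_{21}+P_{31}) &+& a_2P_{12} &+& a_3P_{13},\\
\mbox{User 2:} & a_1P_{21} &-& a_2(P_{12}+P_{32}) &+& a_3P_{23},\\
\mbox{User 3:} & a_1P_{31} &+& a_2P_{32} &-& a_3(P_{13}+P_{23}).
\end{array}
\]
In the basis $a_1,a_2,a_3$, each coordinate is an independent copy of the folklore scheme. The same happens for any two colluders, since any three of the $a_j$ form a basis.

\subsubsection{Example: $K=5$, $T=1$, $G=3$}
Let $q=11$, and give the ten groups distinct labels $\beta_\cG\in\F_{11}$. Each group key has six symbols $S_\cG(i,j)$, one per ordered pair of members. Users 1 and 2 belong to three common groups, and they form the row vector
\[
P_{12}=\sum_{k=3}^5S_{\{1,2,k\}}(1,2)\cdot\big(1,\ \beta_{\{1,2,k\}}\big).
\]
Any other user knows only one of the three terms, and the remaining two make $P_{12}$ uniform over $\F_{11}^2$. So the $P_{ij}$ can serve as the pairwise keys of the previous example, now with $a_j\in\F_{11}^4$. The inputs are $4\times2$ matrices, and $R_S=6/8=3/\binom43$.

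\subsubsection{General Proof for $2\le G\le K-T$}
Put $m=\binom{n-2}{G-2}$. Let $\F=\F_{q^M}$ have at least $\max\{K,\binom KG\}$ elements; $M=K$ always suffices. Label the users by distinct $\alpha_j\in\F$ and the groups by distinct $\beta_\cG\in\F$, and set
\[
a_j=(1,\alpha_j,\dots,\alpha_j^{n-1})^\top,\qquad b_\cG=(1,\beta_\cG,\dots,\beta_\cG^{m-1}).
\]
By the Vandermonde determinant, any $n$ of the columns $a_j$ form a basis of $\F^n$, and any $m$ of the rows $b_\cG$ form a basis of $\F^m$.

{\em The code.} Identify $\F_q^M$ with $\F$ as vector spaces over $\F_q$. An input is an $n\times m$ matrix over $\F$. The key $S_\cG$ consists of one element $S_\cG(i,j)\in\F$ for each ordered pair of distinct $i,j\in\cG$. User $k$ sends $X_k=W_k+N_k$, where
\begin{equation}
N_k=\sum_{j\ne k}\big(a_jP_{kj}-a_kP_{jk}\big),\qquad P_{ij}=\sum_{\cG\supset\{i,j\}}S_\cG(i,j)\,b_\cG. \label{code}
\end{equation}
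Users $i$ and $j$ can both compute the row vector $P_{ij}$. The matrix $a_jP_{ij}$ is added by User $i$ and subtracted by User $j$, so the masks sum to zero. Thus (\ref{code}) is a linear scheme, it is correct, and $R=1$.

{\em Key rate.} We have $L=Mnm$ and $L_S=MG(G-1)$. Counting the $G$-subsets of an $n$-set with a marked ordered pair in two ways gives $G(G-1)\binom nG=n(n-1)m$. Hence $R_S=(n-1)/\binom nG$.

{\em Security.} Let $|\cT|\le T$ and $d\in\cD_\cT$. By Lemma \ref{lem:shift}, it suffices to find a key value $s$ hidden from $\cT$ with $N(s)=d$. Choose $n$ users $\cB\subset\cT^c$ and expand each $d_i$ in the basis $(a_j)_{j\in\cB}$:
\[
d_i=\sum_{j\in[K]}a_jc_{ij},\qquad c_{ij}\in\F^{1\times m},\qquad c_{ij}=0\ \mbox{ for } j\notin\cB.
\]
The expansion is unique, so $d_+=0$ gives $\sum_ic_{ij}=0$ for every $j$, and $d_\cT=0$ gives $c_{ij}=0$ for $i\in\cT$.

Set $s_\cG=0$ for every group that meets $\cT$, so that $s$ is hidden from $\cT$. Then $P_{ij}=0=c_{ij}$ whenever $i$ or $j$ is in $\cT$. Two distinct users $i,j\in\cT^c$ lie together in $\binom{|\cT^c|-2}{G-2}\ge m$ groups inside $\cT^c$. The rows $b_\cG$ of these groups span $\F^m$, so we can choose their symbols $s_\cG(i,j)$ to make $P_{ij}=c_{ij}$. Different ordered pairs use different symbols, so now $P_{ij}=c_{ij}$ for all $i\ne j$. Therefore, for every $k$,
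\[
N_k(s)=\sum_{j\ne k}a_jc_{kj}-a_k\sum_{j\ne k}c_{jk}=\sum_{j\ne k}a_jc_{kj}+a_kc_{kk}=d_k .
\]
This proves Theorem \ref{thm:groupwise}. \hfill$\square$

\begin{remark}[Field size and input length]
The following refinement is not needed for the theorem. The proof only uses that the rows appearing in $P_{ij}$ for groups inside $\cT^c$ span $\F^m$. In $P_{ij}$, we may therefore replace $b_\cG$ by
\[
\bigwedge_{k\in\cG\backslash\{i,j\}}(1,\alpha_k,\dots,\alpha_k^{n-3})\ \in\ {\textstyle\bigwedge^{G-2}}\,\F^{n-2}\cong\F^m,
\]
where the factors are in increasing order of $k$ and the empty product is $1$. Indeed, $n-2$ users of $\cT^c\backslash\{i,j\}$ supply a basis of $\F^{n-2}$, and the wedge products of a basis form a basis of the exterior power. So $K$ field elements suffice. For $q\ge K$, the code then has $L=n\binom{n-2}{G-2}$, whereas the general construction of \cite{ZS} uses $L=K!\binom nGM$ with $M$ large. Any scheme at the optimal key rate has $L_S\ge1$, hence $L\ge\binom nG/(n-1)$. Our length is $G(G-1)$ times this lower bound.
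\end{remark}

\section{Proof of Theorem \ref{thm:feasible}}\label{pf:feasible}
\subsection{Converse}\label{sec:feasconv}
Suppose that a correct scheme is secure against $\cT$, and that $\cT^c$ splits into nonempty parts $\cU_1,\cU_2$ such that no edge of $\Gamma_\cT$ meets both. Pick $d\in\cD_\cT$ with $\sum_{k\in\cU_1}d_k\ne0$, and take $z$ and $z^d$ from Lemma \ref{lem:count}. Form $z'$ by taking the keys of the groups inside $\cU_1$ from $z^d$ and all other keys from $z$. Since the groupwise keys are independent, $z'$ is a realization.

Users outside $\cU_1$ have $z'_k=z_k$. Users in $\cU_1$ have $z'_k=z^d_k$, because each of their groups either lies inside $\cU_1$ or meets $\cT$, and in the second case $z$ and $z^d$ agree on its key. Let $w$ equal $d$ on $\cU_1$ and $0$ elsewhere. Then $x(0,z')=x(w,z)$ although $w_+\ne0$, which contradicts (\ref{corr2}).

\subsection{Achievability}
Let $L=1$ and $L_S=K(K-1)$. In each key $S_\cG$, reserve one symbol for each ordered pair of distinct $i,j\in\cG$. User $i$ adds this symbol to its input and User $j$ subtracts it. This is a linear scheme.

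Fix $\cT\in\overline{\cT}$. The masks $N(s)$ with $s$ hidden from $\cT$ form a subspace of $\F_q^K$. Writing $e_i$ for the unit vectors, this subspace contains $e_i-e_j$ whenever $i$ and $j$ share an edge of $\Gamma_\cT$. Since $\Gamma_\cT$ is connected, adding along paths gives $e_i-e_j$ for all $i,j\in\cT^c$. These vectors span $\cD_\cT$, so the scheme is secure by Lemma \ref{lem:shift}. \hfill$\square$

\section{Conclusion}
The three theorems of Zhao and Sun follow from asking which changes of the inputs can be imitated by changes of the keys. For symmetric groupwise keys, the answer comes with the explicit optimal code (\ref{code}), valid for every feasible group size. Our converse relies on exact recovery and perfect security, as the model prescribes; for variants with small error or leakage, entropy arguments remain the natural tool. We have not determined the shortest input length at which the optimal key rate can be attained.

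\end{document}
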